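\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainresult}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{examples}[prop]{Examples}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\x}{\bar x}
\DeclareMathOperator{\td}{t.d.}
\DeclareMathOperator{\eml}{eml}
\DeclareMathOperator{\rank}{rank}

\title[Leaf depths in exp-log trees]{Leaf depths in trees of iterated exponentials and logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Odrzywo{\l}ek asked whether every elementary function can be computed by a binary tree of gates
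\[ \eml(u,v)=e^u-\log v \]
with all inputs in the last layer. Using Ax's theorem we show that the answer is negative, already for $x+e^x$. We also answer his related question on the depths at which such a tree can compute the identity.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the analytic functions obtained from variables and constants by repeated use of the operation
\begin{equation}\label{gate}
\eml(u,v)=e^u-\log v .
\end{equation}
Odrzywo{\l}ek \cite{O} observed that \eqref{gate}, together with the constant $1$, generates the exponential, the logarithm and the field operations. Every exp-log expression can therefore be rewritten as a binary tree with the same gate at all inner nodes. We ask where the variables can be placed in such a tree. Call a tree \emph{levelled} if all the leaves which carry a variable have the same depth, that is, the same distance from the root. The following are open questions (4) and (5) of \cite[Section 6.2]{O}.

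\medskip
\noindent{\bf Question 1.} {\it Is every elementary function computed by a full binary tree whose inputs all lie in the last layer?}

\smallskip
\noindent{\bf Question 2.} {\it There is a tree of depth four for the identity function, so a variable can be moved down by any multiple of four. For which other depths are there trees of this kind?}
\medskip

A function has infinitely many trees, and subtrees may cancel in ways that are not apparent from their shape. A negative answer thus requires control of all identities between exp-log expressions. This is provided by the functional case of Schanuel's Conjecture, proved in \cite[Theorem 3]{Ax}.

\medskip
\noindent{\bf Ax's Theorem.} Let $z_1,\dots,z_r$ be holomorphic functions on a connected open subset of $\C^n$, linearly independent over $\Q$ modulo constants. Then
\[
\td_\C(z_1,\dots,z_r,e^{z_1},\dots,e^{z_r})\ \ge\ r+\rank(\partial z_j/\partial x_i).
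\]

Our negative results allow arbitrary complex constants, at arbitrary depths, and arbitrary branches of the logarithm. Our constructions introduce no constant other than $1$. We call a computation \emph{real} if all its intermediate values are real. Precise definitions are in Section~\ref{trees}.

\begin{mainresult}\leavevmode
\begin{enumerate}
\item No levelled tree computes $x+e^x$, or the power function $x^y$, on any open set. In particular Question 1 has a negative answer.
\item Let $d\ge1$. The identity is computed by a tree with all occurrences of the variable at depth $d$ if and only if $d$ is even and $d\ge4$. The computation can be real if and only if $4$ divides $d$.
\item Every function computed by a tree is computed, on a smaller open set, by one whose variables lie in two consecutive layers. For real computations four consecutive layers suffice. Neither number can be lowered.
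\end{enumerate}
\end{mainresult}

The examples in (1) are instances of a general fact. The functions computed by levelled trees fall into two classes, even and odd, which are algebraically independent of each other (Theorem~\ref{independence}). Moreover, the obstruction persists for a whole family of gates, including $e^u/\log v$ and $\log u-e^v$ (Proposition~\ref{othergates}).

The proofs use a deformation of the derivative. We differentiate an exp-log expression by the usual rules, except that each exponential contributes an extra factor $s$ and each logarithm an extra factor $s^{-1}$, where $s$ is an indeterminate. The result is a Laurent polynomial in $s$. We show in Section~\ref{risch} that it depends only on the function and not on the expression. Its exponents record the parities of the depths of the leaves, and in the real case the signs of its coefficients record the depths modulo $4$.

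The fact which makes this possible is Risch's structure theorem \cite{Risch}: algebraic relations in a tower of exponentials and logarithms come from linear relations over $\Q$. Ax's theorem is used to construct derivations compatible with exponentiation, which is our case $s=1$, in Kirby's work \cite{Kirby}. Counting exponentials against logarithms is familiar from Rosenlicht's notion of level in a Hardy field \cite{Ros}. The level measures only the dominant growth of a function, and so does not separate $x+e^x$ from $e^x$. For an earlier application of differential algebra to computations with $\exp$ and $\log$, see Grigoriev, Singer and Yao \cite{GSY}. On Questions 1 and 2 themselves we know of no earlier result beyond the tree of depth four in \cite{O}.

\section{Risch's result}\label{risch}

Throughout, $U$ is a nonempty connected open subset of $\C^n$ with coordinates $\x=(x_1,\dots,x_n)$, and $\M$ is the field of meromorphic functions on $U$.

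\begin{defn}
A \emph{tower} is a chain of fields
\[
\C(\x)=K_0\subseteq K_1\subseteq\dots\subseteq K_m\subseteq\M,\qquad K_j=K_{j-1}(z_j,w_j),
\]
where $z_j$ is holomorphic on $U$, $w_j=e^{z_j}$, and at least one of $z_j,w_j$ belongs to $K_{j-1}$.
\end{defn}

Each step adjoins an exponential or a logarithm. It may be algebraic, or even trivial. We need the following form of the structure theorem of \cite{Risch}, and we include its short deduction from Ax's Theorem.

\begin{thm}\label{structure}
If $K_j$ is algebraic over $K_{j-1}$, then there are integers $N\neq0$, $n_1,\dots,n_{j-1}$ and a constant $c\in\C$ such that
\begin{equation}\label{relation}
Nz_j=\sum_{k<j}n_kz_k+c,\qquad\text{and hence}\qquad w_j^N=e^c\prod_{k<j}w_k^{n_k}.
\end{equation}
\end{thm}

\begin{lemma}\label{axvariables}
If $y_1,\dots,y_r$ are holomorphic on $U$ and linearly independent over $\Q$ modulo $\C$, then $\td_\C(\x,\bar y,e^{\bar y})\ge n+r$.
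\end{lemma}

\begin{proof}
In a relation $\alpha\sum q_ix_i=\sum q'_ky_k+c$ with rational $q_i,q'_k$ and $\bar q\ne0$, the complex number $\alpha$ is determined by the rational coefficients. So for all but countably many $\alpha\in\C^*$ the functions $y_1,\dots,y_r,\alpha x_1,\dots,\alpha x_n$ are linearly independent over $\Q$ modulo $\C$. Their Jacobian has rank $n$, and Ax's Theorem gives
\[
2n+r\le\td_\C(\x,\bar y,e^{\bar y},e^{\alpha\x})\le\td_\C(\x,\bar y,e^{\bar y})+n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $J$ be the set of $k<j$ such that $K_k$ is transcendental over $K_{k-1}$. Then $\td_\C K_j=n+|J|$. The functions $z_k$, $k\in J$, are linearly independent over $\Q$ modulo $\C$. Indeed, if $k$ were the largest index occurring in a relation, both $z_k$ and $w_k$ would be algebraic over $K_{k-1}$. If they remained independent after adding $z_j$, Lemma~\ref{axvariables} would give $\td_\C K_j\ge n+|J|+1$. So there is a relation in which $z_j$ occurs, and this is \eqref{relation}.
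\end{proof}

\subsection{A deformation of the derivative}

Let $s$ be an indeterminate. We regard $\M[s,s^{-1}]$ as a vector space over $\M$.

\begin{thm}\label{deformation}
Given a tower and $i\le n$, there is a unique $\C$-linear derivation $D_i:K_m\to\M[s,s^{-1}]$ which equals $\partial/\partial x_i$ on $\C(\x)$ and satisfies
\begin{equation}\label{rule}
D_iw_j=s\,w_j\,D_iz_j\qquad(j=1,\dots,m).
\end{equation}
Setting $s=1$ in $D_if$ gives $\partial f/\partial x_i$.
\end{thm}

\begin{proof}
Write $K_j=K_{j-1}(\theta_j)$, where $\theta_j$ is one of $z_j,w_j$ and the other one lies in $K_{j-1}$. Equation \eqref{rule} determines $D_i\theta_j$ from the restriction of $D_i$ to $K_{j-1}$. This proves uniqueness. It also proves the last statement, by induction on $j$, since $\partial/\partial x_i$ satisfies \eqref{rule} with $s=1$.

For existence, suppose that $D_i$ has been defined on $K_{j-1}$. There are two cases.

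\smallskip
\noindent{\bf Case 1.} $\theta_j$ is transcendental over $K_{j-1}$. Then $D_i$ extends to $K_j$ with any prescribed value at $\theta_j$. We prescribe $D_iw_j=s\,w_jD_iz_j$ if $\theta_j=w_j$, and $D_iz_j=s^{-1}w_j^{-1}D_iw_j$ if $\theta_j=z_j$.

\smallskip
\noindent{\bf Case 2.} $\theta_j$ is algebraic over $K_{j-1}$. In characteristic zero, $D_i$ has exactly one extension to a derivation from $K_j$ to the $K_j$-vector space $\M[s,s^{-1}]$. We must check \eqref{rule}. Applying $D_i$ to the two relations \eqref{relation}, we get
\[
N\,\frac{D_iw_j}{w_j}=\sum_{k<j}n_k\frac{D_iw_k}{w_k}=s\sum_{k<j}n_kD_iz_k=N\,s\,D_iz_j .\qedhere
\]
\end{proof}

Two towers on $U$ can be concatenated into a single tower. By uniqueness, the derivation of the concatenation restricts to the derivation of each of them. The construction also commutes with shrinking $U$. This gives the following.

\begin{cor}\label{welldefined}
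If $f$ belongs to some tower, the Laurent polynomial $D_if$ depends only on $f$, and not on the tower.
\end{cor}

When there is only one variable we write $D$ for $D_1$.

\begin{examples}\label{ex}
Let $e_0=x$ and $e_{k+1}=e^{e_k}$. Then $De_k=s^k\,e_1\cdots e_k$ and $D\log x=s^{-1}/x$. In particular
\[
D(x+e^x)=1+s\,e^x .
\]
For $x^y=e^{y\log x}$ we have
\[
D_x(x^y)=y\,x^{y-1},\qquad D_y(x^y)=s\,x^y\log x .
\]
\end{examples}

\section{Trees over $\C$ and over $\R$}\label{trees}

By a \emph{tree} we mean a finite rooted tree in which every inner node has a left and a right child, and every leaf is labelled by a variable or by a complex number. A leaf which is a left child may also be labelled $-\infty$, with the convention $e^{-\infty}=0$. The \emph{height} of a tree is the greatest depth of a leaf.

\begin{defn}\label{computation}
A \emph{computation} of a tree on $U$ assigns to each leaf $v$ its label $f_v$, and to each inner node $v$, with left child $l$ and right child $r$, holomorphic functions $f_v,\lambda_v$ on $U$ such that
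\begin{equation}\label{node}
e^{\lambda_v}=f_r,\qquad f_v=e^{f_l}-\lambda_v .
\end{equation}
The tree \emph{computes} the function assigned to the root. The computation is \emph{real} if $U$ meets $\R^n$, all labels in $\C$ are real, and $f_v,\lambda_v$ are real on $U\cap\R^n$ for every inner node $v$.
\end{defn}

\begin{remark}
This definition includes pointwise evaluation on a real or complex box with the principal logarithm and the rules $\log0=-\infty$, $e^{-\infty}=0$. Working from the leaves to the root, shrink the box so that each node is either infinite throughout or analytic. At an analytic right child which is not identically zero, shrink it further so that the values are nonzero and either avoid the negative real axis or stay on it. The principal logarithm then agrees on the box with a holomorphic one. An infinite node with a finite parent can only be a left child whose exponential is $0$, and we replace its subtree by the leaf $-\infty$. This does not change the depth of any remaining variable.
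\end{remark}

Let $p$ be a leaf carrying a variable. Denote by $a(p)$ and $b(p)$ the numbers of left and of right children on the path from the root to $p$, so that the depth of $p$ is $a(p)+b(p)$. Given a computation, put
\[
W_p=\prod_{l}e^{f_l}\ \prod_{r}\Bigl(-\frac1{f_r}\Bigr),
\]
where $l$ runs over the left children and $r$ over the right children on this path. The function $W_p$ is holomorphic and has no zeros.

\begin{prop}\label{paths}
If a tree computes $f$, then $f$ belongs to a tower and
\begin{equation}\label{pathsum}
D_if=\sum_{p}s^{\,a(p)-b(p)}\,W_p ,
\end{equation}
the sum being over the leaves labelled $x_i$.
\end{prop}

\begin{proof}
List the inner nodes so that children come before parents. For each of them in turn adjoin the pair $(f_l,e^{f_l})$, unless $f_l=-\infty$, and then the pair $(\lambda_v,f_r)$. This is a tower, and it contains every finite $f_v$. By \eqref{rule} and \eqref{node},
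\[
D_if_v=s\,e^{f_l}D_if_l-s^{-1}f_r^{-1}D_if_r ,
\]
where the first term is omitted if $f_l=-\infty$. Formula \eqref{pathsum} follows by induction on the tree.
\end{proof}

At $s=1$, formula \eqref{pathsum} is the chain rule. Since its left side does not depend on the tree, we obtain conditions that hold for all trees of a given function.

\begin{thm}\label{criterion}
Suppose that a tree computes $f$, and let $c_\ell$ be the coefficient of $s^\ell$ in $D_if$.
\begin{enumerate}
\item If $c_\ell\ne0$, some leaf labelled $x_i$ has depth congruent to $\ell$ modulo $2$.
\item Suppose that the computation is real, and let $\xi\in U\cap\R^n$. If $c_\ell(\xi)>0$, some leaf labelled $x_i$ has depth congruent to $\ell$ modulo $4$. If $c_\ell(\xi)<0$, some such leaf has depth congruent to $\ell+2$ modulo $4$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{pathsum}, $c_\ell$ is the sum of the $W_p$ over the leaves labelled $x_i$ with $a(p)-b(p)=\ell$. Such a leaf has depth $\ell+2b(p)$, which proves (1). In a real computation $e^{f_l(\xi)}>0$ and $f_r(\xi)=e^{\lambda_v(\xi)}>0$ along the path to $p$. Hence $W_p(\xi)$ has the sign of $(-1)^{b(p)}$. A positive sum therefore contains a term with $b(p)$ even, and a negative sum contains one with $b(p)$ odd.
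\end{proof}

\section{Levelled trees}

We prove parts (1), (2) and (3) of the Main Theorem in the next three subsections.

\subsection{The functions $x+e^x$ and $x^y$}

\begin{thm}\label{notlevelled}
Every tree which computes $x+e^x$ has an occurrence of $x$ at even depth and one at odd depth. Every tree which computes $x^y$ has an occurrence of $x$ at even depth and an occurrence of $y$ at odd depth. Hence no such tree is levelled.
\end{thm}

\begin{proof}
By Examples~\ref{ex}, both $s^0$ and $s^1$ occur in $D(x+e^x)$. Similarly $s^0$ occurs in $D_x(x^y)$ and $s^1$ occurs in $D_y(x^y)$. Now apply Theorem~\ref{criterion}(1).
\end{proof}

A full binary tree with all inputs in the last layer is levelled, so this answers Question 1.

\begin{remark}
Over the reals even subtraction is a counterexample. Since $D_x(x-y)=1$ and $D_y(x-y)=-1$, Theorem~\ref{criterion}(2) shows that a real computation of $x-y$ has an $x$ at a depth divisible by $4$ and a $y$ at a depth congruent to $2$ modulo $4$.
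\end{remark}

\subsection{The function $f(x)=x$}

We use the abbreviations
\[
E(u)=\eml(u,1),\qquad L(u)=\eml(1,E(\eml(1,u))),\qquad A(u)=\eml(1,E(u)).
\]
The first two are the trees of \cite{O} for the exponential and the logarithm. With the principal branch, $E(u)=e^u$ for all $u$, $L(u)=\log u$ for $u\notin(-\infty,0]$, and $A(u)=e-u$ for $|\operatorname{Im}u|<\pi$. The argument $u$ has depth $1$, $3$ and $2$ respectively.

\begin{thm}\label{identity}
Let $d\ge1$. There is a tree computing $x$ in which every occurrence of $x$ has depth $d$ if and only if $d$ is even and $d\ge4$. There is such a tree with a real computation if and only if $4$ divides $d$.

Whenever such a tree exists, it can be chosen with a single occurrence of $x$ and all other leaves labelled $1$, and evaluated with the principal logarithm.
\end{thm}

\begin{proof}
Since $Dx=1$, Theorem~\ref{criterion} with $\ell=0$ shows that $d$ is even, and that $4$ divides $d$ if the computation is real.

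Suppose that $d=2$, and let $u$ and $v$ be the values of the left and right child of the root. Only the left-left grandchild can contribute to the coefficient of $s^2$ in \eqref{pathsum}, and only the right-right grandchild to that of $s^{-2}$. Both coefficients are zero, so neither of these nodes is a leaf labelled $x$. It follows that $e^u$ is either constant or of the form $C/x$, and that $v$ is either constant or of the form $e^x-\kappa$, with $C,\kappa\in\C$. Differentiating the equation at the root we get
\[
1=-\frac{C}{x^2}-\frac{v'}{v},
\]
where $C=0$ if $e^u$ is constant. Thus $v'/v$ is a rational function. As $e^x/(e^x-\kappa)$ is rational only for $\kappa=0$, we conclude that $v'/v$ is $0$ or $1$. But then $-C/x^2$ is identically $1$ or $2$, which is impossible.

It remains to construct the trees.

\smallskip
\noindent{\bf Case 1.} $d=4k$. The iterate $A^{2k}(x)$ equals $x$, its variable has depth $4k$, and the computation is real on the whole real line.

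\smallskip
\noindent{\bf Case 2.} $d=4k+6$ with $k\ge0$. We first build some constants from $1$.
\[
\begin{array}{l|l|c}
\text{value}&\text{tree}&\text{height}\\ \hline
e&E(1)&1\\
e^e&E(e)&2\\
e-1&\eml(1,e)&2\\
0&\eml(1,e^e)&3\\
e^e-e&\eml(e,e^e)&3\\
1-e&\eml(0,e^e)&4\\
\beta=e-\log(e-1)&\eml(1,e-1)&3\\
\beta-i\pi&\eml(1,1-e)&5\\
-e&\eml\bigl(L(e^e-e),E(e^e)\bigr)&7
\end{array}
\]
Note that $\beta>0$. Now put
\begin{align*}
y_1&=A(x)&&=e-x,\\
y_2&=\eml\bigl(\eml(L(\beta),y_1),\,1\bigr)&&=e^{\beta}/y_1,\\
y_3&=\eml\bigl(\eml(L(\beta-i\pi),y_2),\,E(-e)\bigr)&&=-e^{\beta}/y_2+e .
\end{align*}
Then $y_3=-y_1+e=x$. With the principal logarithm these identities hold whenever $|\operatorname{Im}x|<\pi$ and $x\neq e$. Each line adds $2$ to the depth of the variable, so $x$ has depth $6$ in $y_3$. Substituting $A^{2k}(x)$ for $x$ gives depth $4k+6$.
\end{proof}

\begin{remark}
The tree $y_3$ has height $10$. So for every even $d\ge4$ other than $6$, the tree constructed above has height exactly $d$, and its variable lies in the last layer. For $d=6$ our tree moves a variable down by six layers, but some of its constant subtrees reach further down. We have not determined whether this can be avoided when $1$ is the only constant allowed.
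\end{remark}

\subsection{General case $f(x_1,\dots,x_n)$}

\begin{thm}\label{layers}
Suppose that a tree computes $f$. Then for every large $N$ the function $f$ is computed, on a smaller open set, by a tree whose variables all have depth $N$ or $N+1$. If $f$ has a real computation, it has one in which the variables have depths in $\{N,\dots,N+3\}$. No new constant other than $1$ is needed. In general one layer is not enough in the first statement, and no three layers are enough in the second.
\end{thm}

\begin{proof}
Let $N$ exceed the height of the given tree by at least $4$. For a variable at depth $h$, one of $N-h$ and $N+1-h$ is an even number $d\ge4$. Replace that leaf by the tree of Theorem~\ref{identity} for this $d$. With suitable branches, that tree computes the identity near any point other than $e$, so the new tree computes $f$ on a smaller open set. In the real case choose $d$ to be the multiple of $4$ among $N-h,\dots,N+3-h$, and use the tree $A^{d/2}$.

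By Theorem~\ref{notlevelled}, $x+e^x$ needs two layers. For the last claim consider
\[
g=x+e^x+e^{e^x}+e^{e^{e^x}} .
\]
Both $g$ and $x+e^x$ have real computations on any bounded interval. Indeed $u-v=\eml(L(u),E(v))$ is real for $u>0$, and $u+v=C-((C-u)-v)$, where $C=E^k(1)$ is taken larger than $u$. By Examples~\ref{ex},
\[
Dg=1+s\,e_1+s^2e_1e_2+s^3e_1e_2e_3 ,
\]
and all four coefficients are positive on $\R$. By Theorem~\ref{criterion}(2), in a real computation of $g$ the depths of the variable meet all four residue classes modulo $4$.
\end{proof}

This completes the proof of the Main Theorem. We conclude with two extensions of part (1).

Call $f$ \emph{even} (respectively \emph{odd}) on $U$ if it is computed on $U$ by a tree in which every variable has even (respectively odd) depth. By the substitution used in Theorem~\ref{layers}, a function has a levelled tree on some open set if and only if it is even or odd on some open set.

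\begin{thm}\label{independence}
Let $\bar f$ be a tuple of even functions and $\bar g$ a tuple of odd functions on $U$. Then
\[
\td_\C(\bar f,\bar g)=\td_\C(\bar f)+\td_\C(\bar g).
\]
\end{thm}

\begin{proof}
Fix trees for these functions as in the definition. Give the roots of the trees for $\bar f$ parity $0$ and those for $\bar g$ parity $1$, and let the parity in $\Z/2\Z$ alternate along edges. Every variable then has parity $0$.

Concatenate the towers built in the proof of Proposition~\ref{paths}. The $j$-th step comes from an inner node $v$ and adjoins $\theta_j=e^{f_l}$ or $\theta_j=\lambda_v$. We give $\theta_j$ the parity of $v$. The other member of the pair $(z_j,w_j)$ is $f_l$ or $f_r$, and we give it the opposite parity. Let $F_j^0$ be generated over $\C(\x)$ by the $\theta_k$ of parity $0$ with $k\le j$, and let $F_j^1$ be generated over $\C$ by those of parity $1$. Then $K_j=F_j^0F_j^1$. If $\theta_j$ has parity $\epsilon$, the other member of its pair lies in $F_{j-1}^{\epsilon+1}$, by \eqref{node}. Hence, by \eqref{rule} and induction on $j$, for $h\in F_j^\epsilon$ all exponents of $s$ in $D_ih$ have parity $\epsilon$. An element of $F_j^0\cap F_j^1$ is therefore killed by every $D_i$, and setting $s=1$ we see that it is constant.

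Suppose that $\theta_j$ is algebraic over $K_{j-1}$, and let $\epsilon$ be the parity of $z_j$. Take the relation \eqref{relation}, and let $I$ be the set of $k<j$ such that $z_k$ has parity $\epsilon$. The function $Nz_j-\sum_{k\in I}n_kz_k$ lies in both $F_j^\epsilon$ and $F_j^{\epsilon+1}$, so it is constant. Thus $z_j\in F_{j-1}^\epsilon$ and $w_j^N\in F_{j-1}^{\epsilon+1}$. So $\theta_j$ is already algebraic over the field of its own parity.

It follows by induction that $\td_\C K_j=\td_\C F_j^0+\td_\C F_j^1$ for all $j$. At the top of the tower, the fields $F_m^0$ and $F_m^1$ are therefore algebraically independent over $\C$. They contain $\bar f$ and $\bar g$ respectively.
\end{proof}

Finally we change the gate. For $p\in\Z$ let $E_p$ be the $p$-th iterate of the exponential, negative iterates being iterated logarithms. Consider
\begin{equation}\label{generalgate}
B(u,v)=R\bigl(E_p(u),E_q(v)\bigr),\qquad R\in\C(X,Y),\quad p,q\in\Z .
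\end{equation}
Computations with the gate $B$ are defined as before: the logarithms involved must have holomorphic branches on $U$, and the denominator of $R$ must not vanish.

\begin{prop}\label{othergates}
If both $e^x$ and $\log x$ are computed by trees with the gate \eqref{generalgate}, then no levelled tree with this gate computes $x+e^x$.
\end{prop}

\begin{proof}
By \eqref{rule}, $DE_p(h)$ is the product of $s^pDh$ and an element of $\M$. Hence $DB(f_l,f_r)$ is a linear combination over $\M$ of $s^pDf_l$ and $s^qDf_r$. As in Proposition~\ref{paths}, if a tree computes $f$ then every exponent of $s$ in $Df$ has the form $pa+qb$, where $a,b\ge0$ and $a+b$ is the depth of a variable.

The exponents $1$ and $-1$ occur in $De^x$ and $D\log x$. So one of $p,q$ is positive and the other negative, and $|p-q|\ge2$. In a levelled tree $a+b$ is fixed, so all exponents are congruent modulo $p-q$. This is false for $D(x+e^x)=1+s\,e^x$.
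\end{proof}

\begin{thebibliography}{9}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{GSY} D. Grigoriev, M. Singer and A. Yao, \emph{On computing algebraic functions using logarithms and exponentials}, SIAM J. Comput. \textbf{24} (1995), 242--246.

\bibitem{Kirby} J. Kirby, \emph{Exponential algebraicity in exponential fields}, Bull. Lond. Math. Soc. \textbf{42} (2010), 879--890.

\bibitem{O} A. Odrzywo{\l}ek, \emph{The exp-log functions from a single binary operator}, arXiv:2603.21852 (2026).

\bibitem{Risch} R. H. Risch, \emph{Algebraic properties of the elementary functions of analysis}, Amer. J. Math. \textbf{101} (1979), 743--759.

\bibitem{Ros} M. Rosenlicht, \emph{Growth properties of functions in Hardy fields}, Trans. Amer. Math. Soc. \textbf{299} (1987), 261--272.

\end{thebibliography}

\end{document}
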